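# A short soundness proof for exact separation logic

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Exact separation logic (ESL) is due to Maksimović, Cronjäger, Lööw, Sutherland and Gardner [1]. An ESL specification says that every terminating run from the precondition ends in the postcondition, and that every state in the postcondition is reached by such a run. The main theorem of [1] is soundness in the presence of mutually recursive functions:

- **(A)** Derivable specifications are valid.
- **(B)** Well-formed function environments are valid.

The difficulty in (B) is that a proof may assume terminating specifications of smaller ordinal measure, while a non-termination specification may be used to prove itself.

**Previous proofs.** The only proof of this theorem that I know is the original one [1, Appendices C–E]. It proves (A) by treating the two halves of validity separately for each rule. It proves (B) by transfinite induction, with a Scott induction inside each of the zero, successor and limit cases. This requires pseudo-commands, a domain of infinitary programs modulo behavioural equivalence, continuity and admissibility proofs, a recursion-depth function, and another pass over the rules.

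For Hoare logic, von Oheimb [2] and Nipkow [3] give simpler proofs using a semantics and a notion of validity indexed by call depth. Tamil Kumaran, Lööw and Gardner [4] recently adapted this method to recursive function verification by symbolic execution. Depth induction addresses the over-approximate half of validity.

**What is new.** We prove (A) and (B) together, with one pass over the rules. We let calls be answered by an arbitrary relation, and show that the rules preserve an inclusion by an argument independent of its direction. Recursion then takes two independent paragraphs:

- *Over-approximation.* Delete from the true call relation every counterexample to a specification. What remains is closed under executing function bodies, so nothing was deleted.
- *Under-approximation.* Induct on the measure.

There is no nested induction, depth index, continuity argument or program transformation. The proof also shows that non-termination specifications need no measure (Proposition 4).

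The ingredients are classical. Reading the two halves of validity as opposite inclusions comes from reverse Hoare logic and incorrectness logic [5, 6]. Treating procedures as relational parameters is standard in denotational semantics, and the deletion argument is an instance of Park induction [7]. No result from these works or from [1] is assumed.

Section 2 recalls the system, and Section 3 is the whole proof. Read literally, the printed system has a few slips that make the theorem false. Section 4 lists the repairs used here. None changes the recursion rule.

## 2. The system

### Programs

Values are naturals, Booleans, strings, null and lists. A *store* s is a finite partial map from program variables to values, and we write s(x) = ⊥ where it is undefined. A *heap* h is a finite partial map from ℕ to Val ∪ {freed}. An expression E evaluates to ⟦E⟧s ∈ Val ∪ {⊥}, and list formation is strict in ⊥.

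A *state* is a pair (s,h). A *result* is a triple (o,s,h) with outcome o ∈ {ok, er, miss}. The variables `ret` and `err` are reserved.

To *fault with message M* is to stop with outcome er, setting `err` to the value of M and changing nothing else. Commands perform checks in order and fault at the first failure.

| Check | Fails when | Message |
|---|---|---|
| val(E) | E evaluates to ⊥ | ["ExprEval", str(E)] |
| T(E), for T = Nat or Bool | E is not of type T | ["Type", str(E), E, "T"] |
| live(E) | cell E is freed | ["UseAfterFree", str(E), E] |

If cell E is absent, live(E) stops in the same way, but with outcome miss and a "MissingCell" message.

| Command | Checks | Effect |
|---|---|---|
| skip | none | none |
| x := nondet | none | sets x to any natural |
| x := E | val(E) | sets x to E |
| error(E) | val(E) | faults with ["Error", E] |
| x := [E] | val, Nat, live of E | copies cell E to x |
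| [E₁] := E₂ | val, Nat, live of E₁; val(E₂) | sets cell E₁ to E₂ |
| free(E) | val, Nat, live of E | marks cell E freed |
| x := new(E) | val, Nat of E | adds E fresh consecutive null cells and sets x to their base address |

Sequences, conditionals and loops have the usual big-step rules. Guards are checked by val and Bool, and a non-ok result aborts the enclosing command.

An *implementation context* γ gives each of finitely many names f parameters ū, a body C_f and a return expression E_f. The other variables z̄ of C_f are its locals. Write p̄ for ū and z̄ together. The variables of E_f lie in p̄.

A call x := f(Ē) checks that f ∈ dom γ (message ["NoFunc", f]), then the arity (message ["ParamCount", f]), then val of each argument. Its *input* (v̄,h) consists of the argument values and the heap. It runs C_f from

  enter_f(v̄,h) = ([ū ↦ v̄, z̄ ↦ null], h).

The body's result (o,s,h′) is converted into an *answer* exit_f(o,s,h′), which is

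- (ok, ⟦E_f⟧s, h′) if o = ok and ⟦E_f⟧s ≠ ⊥;
- (er, ["ExprEval", str(E_f)], h′) if o = ok and ⟦E_f⟧s = ⊥;
- (o, s(`err`), h′) if o ≠ ok.

Given an answer (o,v,h′), a caller with store s *resumes* with the result (ok, s[x ↦ v], h′) if o = ok, and (o, s[`err` ↦ v], h′) otherwise.

The semantics (⇓_C) is the least family of relations from states to results closed under these rules. The set mod(C) consists of the variables that C can assign, including `err` if C can fault.

### Specifications

Satisfaction θ,(s,h) ⊨ P is that of separation logic, where θ interprets logical variables. Pure assertions hold only in the empty heap. The assertions E, ¬E and E ∉ Val say that E evaluates to true, false and ⊥ respectively. Equalities and points-to assertions require defined operands. Addresses and the bounds of an iterated star must be naturals.

We identify equivalent assertions, which absorbs the equivalence rules. As in [1], we use disjunctions ⋁ᵢPᵢ of indexed families, usually written there as ∃i.Pᵢ.

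A *specification* t = (P,Q,R) has a precondition, a success postcondition and an error postcondition. A *world* w = (θ,k) consists of θ and a frame heap k. Put

  P_w = {(s, h ⊎ k) : θ,(s,h) ⊨ P and h is disjoint from k},

  pre_w(t) = P_w,  post_w(t) = ({ok} × Q_w) ∪ ({er} × R_w).

Write ρ[X] for the image of X under a relation ρ. For ⋈ ∈ {⊆, ⊇, =}, say that ρ **⋈-satisfies** t if

  ρ[pre_w(t)] ⋈ post_w(t) for every w.

The specification t is **γ-valid** for C if ⇓_C =-satisfies t. This is the definition of [1] in set notation. The inclusion ⊆ is its frame-preserving over-approximate clause, including the exclusion of miss. The inclusion ⊇ is its frame-preserving under-approximate clause.

An *external specification* of f has the form t = (ū=ā ∗ P, Q, R), where ū are the parameters of f and ā are distinct logical variables. Here P mentions no program variable, Q at most `ret`, and R at most `err`.

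The set Int_f(t) of its *internalisations* consists of the specifications (ū=ā ∗ P ∗ z̄=null, Q′, R′) such that E_f is defined in every model of Q′ and

  Q ⇔ ∃p̄.(Q′ ∗ `ret`=E_f),  R ⇔ ∃p̄.R′.

The quantifier ∃p̄ replaces p̄ by fresh, existentially quantified logical variables.

A *specification context* Γ is a set of external specifications, each labelled by its function. We write ⊨(γ,Γ) if, for every t ∈ Γ with label f, we have f ∈ dom γ and some member of Int_f(t) is γ-valid for C_f.

### Rules

We display Γ ⊢ C : (P,Q,R) as (P) C (Q)(R), omitting R when it is False. In a rule for a command assigning x, the expression E′ does not mention x, and E° abbreviates E[E′/x].

**Success axioms.**

- (emp) skip (emp)
- (E₁↦E ∗ E₂∈Val) [E₁] := E₂ (E₁↦E₂ ∗ E∈Val)
- (E↦E₁) free(E) (E↦freed ∗ E₁∈Val)
- (x=E′) x := nondet (E′∈Val ∗ x∈ℕ)
- (x=E′ ∗ E∈Val) x := E (E′∈Val ∗ x=E°)
- (x=E′ ∗ E↦E₁) x := [E] (E′∈Val ∗ x=E₁° ∗ E°↦E₁°)
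- (x=E′ ∗ E∈ℕ) x := new(E) (E′∈Val ∗ x∈ℕ ∗ ⊛_{0≤i<E°} x+i↦null)

**Fault axioms.** These have the form (P) C (False)(P ∗ `err`=M), where M is the message of the fault and P is as follows.

| Fault | P |
|---|---|
| an initial check val(E) | E∉Val |
| T(E) | E∈Val ∗ E∉T |
| live(E) | E↦freed |
| val(E₂) in a mutation | E₁↦E ∗ E₂∉Val |
| error(E) itself | E∈Val |
| undefined function | Ē=ā |
| wrong arity, as read from a specification of f in Γ | emp |
| val(Eⱼ) in a call whose arity matches such a specification | E₁∈Val ∗ … ∗ Eⱼ₋₁∈Val ∗ Eⱼ∉Val |

P has a further conjunct x=E′ if C assigns x, and an arbitrary further conjunct if C is a conditional.

**Call.** Let Adm(Γ) be the closure of Γ under componentwise disjunction, existential quantification of a logical variable outside ā, framing by an assertion without program variables, and renaming of logical variables. If Adm(Γ) contains (ū=ā ∗ P, Q, R) for f, then

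  (x=E′ ∗ Ē=ā ∗ P) x := f(Ē) (E′∈Val ∗ Ē°=ā ∗ Q[x/`ret`]) (x=E′ ∗ Ē=ā ∗ R).

**If.** A specification of the first branch with precondition P ∗ E, or of the second with precondition P ∗ ¬E, is a specification of the conditional with guard E.

**Seq.** From (P) C₁ (S)(R₁) and (S) C₂ (Q)(R₂), infer (P) C₁;C₂ (Q)(R₁ ∨ R₂).

**While.** Suppose that, for all i ∈ ℕ, E is Boolean in every model of Pᵢ and (Pᵢ ∗ E) C (Pᵢ₊₁)(Rᵢ). Infer

  (P₀) while E do C (¬E ∗ ⋁ᵢPᵢ)(⋁ᵢRᵢ).

**While-err.** Suppose that, for all i < j, E is true in every model of Pᵢ and (Pᵢ) C (Pᵢ₊₁)(Rᵢ). Suppose that Pⱼ forces one of the two guard faults, with message M. Infer

  (P₀) while E do C (False)((⋁_{i<j} Rᵢ) ∨ (Pⱼ ∗ `err`=M)).

**Disj, Exists, Frame.** Apply ∨, ∃a or ∗F to all three components. The frame F mentions no variable in mod(C).

Anything copied from a precondition into an error postcondition must not mention `err`. This concerns P in the fault axioms, E′ in Call and Pⱼ in While-err.

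**Environments.** We have ⊢(∅,∅). Given ⊢(γ,Γ), extend γ to γ′ by finitely many new functions. For each new f and each computable ordinal α, choose external specifications T_f(α) and N_f(α), where both postconditions of N_f(α) are False. Put

  Γ(α) = Γ ∪ {T_g(β) : g new, β < α} ∪ {N_g(β) : g new, β ≤ α}.

Suppose that, for all new f and all α, each of T_f(α) and N_f(α) has an internalisation t′ with Γ(α) ⊢ C_f : t′. Then ⊢(γ′,Γ′), where Γ′ adds to Γ the componentwise disjunctions ⋁_α T_f(α) and ⋁_α N_f(α) for each new f. This is the full rule of [1, Appendix B].

**Theorem.**

- **(A)** If Γ ⊢ C : t and ⊨(γ,Γ), then t is γ-valid for C.
- **(B)** If ⊢(γ,Γ), then ⊨(γ,Γ).

Throughout, the undefined-function axiom may be applied only to names outside dom γ. Section 4 shows that this proviso cannot be dropped.

## 3. The proof

Fix γ.

### Calls as a parameter

An *oracle* η assigns to each f ∈ dom γ a relation η_f from inputs to answers (o,v,h) with v ∈ Val. Oracles are ordered by componentwise inclusion.

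Define ⟦C⟧η by the same rules as ⇓_C, except that a call which passes its checks takes an answer from η_f instead of running the body. Writing ";" for relational composition, define oracles

  Φ(η)_f = enter_f ; ⟦C_f⟧η ; exit_f,

  μ_f = enter_f ; ⇓_{C_f} ; exit_f.

Thus μ is the true call relation. The map Φ is monotone, since a larger oracle permits more runs.

**Lemma 1.**
(a) If Φ(η) ⊆ η, then μ ⊆ η.
(b) ⟦C⟧μ = ⇓_C for all C. Hence Φ(μ) = μ.

*Proof.* If Φ(η) ⊆ η, then the family ⟦·⟧η is closed under the rules defining ⇓. The hypothesis covers the rules that run a body, and all other rules are shared. So

  ⇓_C ⊆ ⟦C⟧η for all C,  (1)

which gives μ ⊆ Φ(η) ⊆ η.

By the definition of μ, the family ⇓ is closed under the rules defining ⟦·⟧μ. So ⟦C⟧μ ⊆ ⇓_C. This gives Φ(μ) ⊆ μ, and (1) gives the reverse inclusion. ∎

For an external specification t of f with postconditions Q and R, put

  in_w(t) = {(s(ū),h) : (s,h) ∈ pre_w(t)},

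  out_w(t) = {(ok, s(`ret`), h) : (s,h) ∈ Q_w} ∪ {(er, s(`err`), h) : (s,h) ∈ R_w}.

The middle entry of a member of out_w(t) may be ⊥. Updating a variable to ⊥ will mean erasing it.

Say that η **⋈-satisfies** t if f ∈ dom γ and η_f[in_w(t)] ⋈ out_w(t) for all w. It ⋈-satisfies a set of specifications if it ⋈-satisfies each member.

### One pass over the rules

In Lemmas 2 and 3, ⋈ is any one of ⊆, ⊇ and =. We use only that it is reflexive, transitive, and preserved by unions and by monotone maps of sets.

**Lemma 2.** If η ⋈-satisfies Γ and Γ ⊢ C : t, then ⟦C⟧η ⋈-satisfies t.

*Proof.* Induct on the derivation. Fix w = (θ,k). "The image" means the image of pre_w(t) under ⟦C⟧η.

*Success axioms.* The image equals post_w(t). In each case the precondition makes all checks pass. For skip nothing changes. For mutation and free, the postcondition describes the one updated cell and records that its old content was a value.

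The other four commands assign x. Given a final store s′, put s° = s′[x ↦ ⟦E′⟧s′]. Since E′ does not mention x, we have:

> (2) A store that agrees with s′ outside x satisfies x=E′ if and only if it is s° and s′ satisfies E′∈Val. In that case ⟦E⟧s° = ⟦E°⟧s′ for every E.

So the final store determines the initial one. By (2), a result (ok,s′,h′) is in the image exactly when s′ satisfies E′∈Val and, evaluating in s′:

- for nondet, x ∈ ℕ and h′ = k;
- for assignment, x = E° ∈ Val and h′ = k;
- for lookup, x = E₁° ∈ Val and h′ = {E° ↦ E₁°} ⊎ k;
- for new, x and E° are naturals and h′ = {x+i ↦ null : 0 ≤ i < E°} ⊎ k.

These are the stated postconditions.

*Fault axioms.* In each row of the table, every state of P_w passes the earlier checks and incurs the named fault. The image is therefore

  {(er, s[`err` ↦ ⟦M⟧s], h) : (s,h) ∈ P_w}.

Neither P nor M mentions `err`, so this equals post_w(t).

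*Disj, Exists, Frame.* Images commute with unions, and

  (⋁ᵢPᵢ)_w = ⋃ᵢ (Pᵢ)_w,

  (∃a.P)_w = ⋃_v P_(θ[a↦v], k),  (3)

  (P ∗ F)_w = ⋃_{k′ disjoint from k} (P_(θ, k′⊎k) restricted to the stores s with θ,(s,k′) ⊨ F).

The same identities apply to the postconditions. A run of C changes no variable of F, so taking the image also commutes with the restriction in the last line. Each conclusion follows by taking a union of instances of the induction hypothesis, restricted in the case of Frame.

*If.* On pre_w(t), the conditional behaves as the selected branch.

*Seq.* For a set Y of results, let good(Y) be the states of its ok results and bad(Y) its non-ok results. If Y is the image of P_w under ⟦C₁⟧η, then the image under the sequence is

  (⟦C₂⟧η)[good(Y)] ∪ bad(Y).

This is monotone in Y. Apply the first induction hypothesis and then the second.

*While and While-err.* For While-err, put Pᵢ = False for i > j and Rᵢ = False for i ≥ j. Let ρ be the relation of the loop body, and B the set of states where the guard is true. For either rule, the induction hypotheses give

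  ρ[(Pᵢ)_w ∩ B] ⋈ ({ok} × (Pᵢ₊₁)_w) ∪ ({er} × (Rᵢ)_w) for all i.

Let stop(X) be the set of results with which the loop stops immediately from X ∖ B, normally or by a guard fault. Define

  X₀ = (P₀)_w,  Yᵢ = ρ[Xᵢ ∩ B],  Xᵢ₊₁ = good(Yᵢ).

Induction on i gives Xᵢ ⋈ (Pᵢ)_w and bad(Yᵢ) ⋈ {er} × (Rᵢ)_w. Unrolling the loop, the image is

  ⋃ᵢ (stop(Xᵢ) ∪ bad(Yᵢ)) ⋈ ⋃ᵢ (stop((Pᵢ)_w) ∪ ({er} × (Rᵢ)_w)).

By each rule's conditions on the guard, the right side is post_w(t).

*Call.* First, η ⋈-satisfies Adm(Γ). Indeed, by (3), each pair (in_w, out_w) produced by a closure operation is a componentwise union of such pairs for its premises. For framing, the restriction in (3) keeps all stores or none. Renaming only changes θ.

Let c = (ū=ā ∗ P, Q, R) be the specification used, and let S be the set of stores satisfying x=E′ and Ē=ā under θ. Then

  pre_w(t) = {(s,h) : s ∈ S and (θ(ā),h) ∈ in_w(c)}.

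For a set A of answers, let r(A) consist of the results of resuming any s ∈ S with any answer in A. The call's checks pass and r is monotone, so the image is

  r(η_f[in_w(c)]) ⋈ r(out_w(c)).

By (2), the right side contains (ok,s′,h) exactly when s′ satisfies E′∈Val and Ē°=ā, and (s′,h) ∈ (Q[x/`ret`])_w. Since S does not constrain `err`, it contains (er,s′,h) exactly when s′ ∈ S and (s′,h) ∈ R_w. So it equals post_w(t). ∎

### From a body to its function

**Lemma 3.** If t′ ∈ Int_f(t) and ⟦C_f⟧η ⋈-satisfies t′, then Φ(η) ⋈-satisfies t.

*Proof.* Call a result (o,s,h) *tidy* if s is defined on all of p̄ and, when o = ok, s(`ret`) = ⟦E_f⟧s. Let e(Y) be the set of answers obtained by applying exit_f to the tidy members of Y. The map e is monotone, and the conditions defining Int_f say that

  e(post_w(t′)) = out_w(t).

Let Y be the image of pre_w(t′) under ⟦C_f⟧η. The states of pre_w(t′) are those of enter_f[in_w(t)], with arbitrary extra variables outside p̄. A run never reads these variables and never changes them, except that a non-ok stop overwrites `err`. They therefore do not affect the answer, and

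  exit_f[Y] = Φ(η)_f[in_w(t)].

Every result in Y is defined on p̄. By choosing the initial content of `ret`, we can make it tidy without leaving Y or changing its answer. Hence e(Y) = exit_f[Y]. Now apply e to Y ⋈ post_w(t′). ∎

### Recursion

Call a specification *divergent* if both its postconditions are False.

**Proposition 4.** Suppose that μ =-satisfies Γ. Let Δ be a family of external specifications of functions in γ. Suppose that every t ∈ Δ, with label f, has a derivation

  Γ ∪ Δ_t ⊢ C_f : t′, where t′ ∈ Int_f(t) and Δ_t ⊆ Δ.

Suppose also that the non-divergent members of Δ have ordinal ranks such that, for non-divergent t, all non-divergent members of Δ_t have smaller rank than t. Then μ =-satisfies Δ.

*Proof.* By Lemmas 2 and 3, for every oracle η and every t ∈ Δ:

> (4) If η ⋈-satisfies Γ ∪ Δ_t, then Φ(η) ⋈-satisfies t.

*The inclusion ⊆.* Call an input–answer pair for f a *counterexample* if, for some specification t ∈ Δ of f and some w, its input is in in_w(t) and its answer is not in out_w(t). Obtain η from μ by deleting all counterexamples. Then η ⊆-satisfies Δ by construction, and Γ because η ⊆ μ. By (4), Φ(η) contains no counterexample. Also Φ(η) ⊆ Φ(μ) = μ. Therefore Φ(η) ⊆ η, and Lemma 1(a) gives μ ⊆ η. Nothing was deleted.

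*The inclusion ⊇.* For divergent t this is trivial, since out_w(t) is empty. For the other t, induct on rank. The induction hypothesis shows that μ ⊇-satisfies Γ ∪ Δ_t. By (4), μ = Φ(μ) ⊇-satisfies t. ∎

### Proof of the theorem

By Lemmas 1(b) and 3,

  ⊨(γ,Γ) implies that μ =-satisfies Γ.  (5)

**(A)** Apply Lemma 2 with η = μ, using (5) and Lemma 1(b).

**(B)** The derivation is a chain of extensions from (γ₀,Γ₀) = (∅,∅) to (γ_m,Γ_m) = (γ,Γ). Keep the final γ fixed. We show ⊨(γ,Γⱼ) by induction on j, the case j = 0 being trivial.

Assume ⊨(γ,Γⱼ). Let Δ be the family of all T_f(α) and N_f(α) in the next extension, and give T_f(α) rank α. Internalisation depends only on the definition of f, which is the same in γⱼ₊₁ and γ. So (5) and the premises of the extension rule supply the hypotheses of Proposition 4. Hence μ =-satisfies Γⱼ ∪ Δ.

By Lemmas 2 and 1(b), all internal specifications in those premises are γ-valid. By the first identity in (3), so are their disjunctions over α. The conditions defining Int_f are preserved by disjunction, because ∗ and ∃ distribute over it. These disjunctions are therefore γ-valid internalisations of ⋁_α T_f(α) and ⋁_α N_f(α). Thus ⊨(γ,Γⱼ₊₁). ∎

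## 4. Repairs to the printed system

Section 2 follows Appendices A and B of [1], with the following repairs and clarifications.

1. **Undefined functions.** The printed axiom requires only f ∉ dom Γ, whereas the semantics tests f ∉ dom γ. One can thus add g(){x := f(); return x}, prove that it faults with "NoFunc", and then add f(){skip; return 0}. Now g returns 0, so (B) fails. The same axiom with Γ = ∅ refutes (A). We keep the axiom for names that γ does not define.

2. **Empty allocation.** The printed postcondition of new omits x∈ℕ. This conjunct is redundant for positive sizes. For size 0, omitting it admits the unreachable result x = null.

3. **The variable `err`.** We make explicit that faults modify this reserved variable, and that assertions carried across a fault do not mention it. Otherwise, framing `err`=0 onto the axiom for error(0) would prove that this command has no result.

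4. **Misprints.** In the semantics, a sequence passes on the outcome of its second command, and the loop's type check is against Bool. A fault inside a callee returns the callee's final heap, as the proof in [1, Appendix C] also assumes. The axioms for wrong arity and failed argument evaluation carry the messages that the semantics produces, with arguments numbered from 1.
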